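# Causality and the absence of conformal invariance in the raise and strip model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The raise and strip model is a one-dimensional growth process with local adsorption (rate $u$) and nonlocal desorption. Numerical work suggested that it is conformally invariant at $u_c\approx4.685$ and that its dynamical exponent $z$ is smaller than one above $u_c$. We prove that, although a single move can have any length, information travels with speed at most $1+u$. As a consequence, for every $u$, no local observable relaxes with a conformal scaling function, and there is no nonzero conformal response function. We also establish the two phases of the model. Heights are bounded for $u<(3+\sqrt{33})/4$. For $u>3+2\sqrt3$ they grow linearly, and the density of clusters decays exponentially in time rather than as the reported power. An exact sum rule explains the measured density of peaks and valleys.

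## 1 Introduction

Interfaces that grow by local rules in one dimension usually have the dynamical exponent $z=2$ [1] or $z=3/2$ [2]. Conformal invariance requires $z=1$, and the known examples are nonlocal. The first was the raise and peel model (RPM) [3], later extended to rates that depend on the number of peaks [4]. Others arise when an exclusion process is conditioned on a large current [5, 6]. On the negative side, local critical dynamics with detailed balance have $z\ge2$ [7].

Alcaraz and Rittenberg [8] asked whether nonlocal desorption is enough to produce conformal invariance. They introduced the raise and strip model (RSM) and studied it by simulation and by diagonalization up to 18 sites. They reported:

- a gapped phase for $u<u_c\approx4.685$;
- conformal invariance at $u_c$;
- a linear growth phase for $u>u_c$, with $z$ falling from $0.77$ at $u=5.5$ to $0.35$ at $u=10$.

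They proposed that the RSM belongs to a large class of conformally invariant models. We know of no later work that proves or refutes these findings. The bound of [7] does not apply, since the RSM has neither local moves nor detailed balance.

In this paper we show that the two phases exist, but that the dynamics is not conformally invariant at any $u$. The reason is that a long desorption event correlates distant sites without carrying information between them. The model therefore has a light cone, which is incompatible with the analyticity of conformal scaling functions.

Finite propagation speed is classical for local dynamics [9, 10, 11], and the difference between local and non-signalling stochastic maps is discussed in [12]. Playing analyticity against causality is familiar from quantum theory [13]. What is new here is that the RSM has a light cone in spite of its unbounded moves, together with the consequences for its scaling limits and the results on its phase diagram.

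Section 2 fixes the model and the notation. The light cone is derived in Section 3, and our main result, the absence of conformal invariance, in Section 4. Section 5 treats the phase diagram. Section 6 contains the conclusions and says what remains open. The Appendix proves a spectral gap for small $u$.

## 2 The model and its observables

The configurations are Dyck paths of even length $L$:

$$h_{i+1}-h_i=\pm1,\qquad h_0=h_L=0,\qquad h_i\ge0. \tag{2.1}$$

An interior site $1\le i\le L-1$ is a *valley* if both neighbours are higher, a *peak* if both are lower, and a *slope* otherwise. Let $v_i$ and $p_i$ be the indicators of a valley and of a peak. A *block* is a maximal interval of interior sites that are not valleys. Every block contains exactly one peak. The RSM has two kinds of moves:

1) Each valley is raised with rate $u$: $h_i\to h_i+2$.

2) Each block is stripped with rate 1: $h_j\to h_j-2$ for all its sites with $h_j\ge2$.

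The condition $h_j\ge2$ says that the *substrate*, the path $0,1,0,1,\dots,0$, is never removed. It is left implicit in [8]. One cannot instead forbid the stripping of blocks that touch the substrate: the *pyramid* $h_i=\min(i,L-i)$ would then be absorbing, whereas it relaxes in Fig. 19 of [8].

The chain is irreducible and has a unique stationary state. We write $\mathcal L$ for the generator, so that $\frac{d}{dt}\langle f\rangle=\langle\mathcal Lf\rangle$. The Hamiltonian is $-\mathcal L^{T}$.

A *local observable* is $O_l=\varphi(h_{l-k},\dots,h_{l+k})$, with $k$ fixed and $\varphi$ polynomially bounded. Its maximum modulus $\|O\|$ is then at most a power of $L$. We denote by $O(l,L,t)$ its average at time $t$ when the system starts from the substrate, and we omit $t$ in the stationary state.

The main examples are the height $h(l,L,t)$ and the probability $g(l,L,t)$ of a contact point, $h_l=0$. A cluster is the part of the path between consecutive contact points. The mean number of clusters per site is $K(L,t)$, and that of peaks and valleys together is $\tau(L,t)$.

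## 3 The light cone

Consider a long block. Its left foot is lowered with rate 1, wherever its right foot may be. An observer at the left foot thus learns nothing about the right one. We now make this precise. Set

$$c=1+u,\qquad \Pi(d,t)=\text{Prob}\{\text{Poisson}(ct)>d\}. \tag{3.1}$$

By the Chernoff bound, for every $c'>c$,

$$\Pi(d,t)\le e^{-d\,[\ln(c'/c)-1+c/c']}\qquad\text{if } d\ge c't, \tag{3.2}$$

and the bracket is positive.

a) *The coupling.*

*Let two Dyck paths, possibly of different lengths, agree after a translation on an interval $[a,b]$ of interior sites. The two processes can be coupled so that, whenever $a+d\le b-d$,*

$$\text{Prob}\{\text{the paths differ somewhere in }[a+d,b-d]\text{ at time }t\}\le2\,\Pi(d,t). \tag{3.3}$$

To prove this, we construct a Markov chain consisting of the two paths and an interval $I$ on which they agree. Initially $I=[a,b]$.

Let $J$ be the set of sites of $I$ that are valleys in both paths or in neither. Whether a site is a valley depends only on its two neighbours. Hence $J$ is an interval that contains all of $I$ except possibly its endpoints.

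The two paths have the same valleys in $J$. The intersections of their blocks with $J$ are the maximal intervals of non-valley sites of $J$, so these also coincide. This pairs the valleys and blocks of the first path that meet $J$ with those of the second. Give each pair a common clock, with rate $u$ for valleys and rate 1 for blocks. Give all other valleys and blocks independent clocks. Each path separately then evolves as the RSM.

A paired move changes the two paths in the same way on $J$, because the effect of rule 2 on a site of the block depends only on the height of that site. An unpaired move changes nothing on $J$. A disagreement can therefore enter $I$ only at an endpoint $e\notin J$.

Such an endpoint is a valley in one path and lies in a block in the other. Only two clocks can affect it, and their rates are $u$ and 1. When either rings, we remove $e$ from $I$. If $I$ becomes empty, the paths continue independently.

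Each end of $I$ thus moves inward by single steps, with rate at most $c$. Its number of steps up to time $t$ is stochastically dominated by a Poisson variable of mean $ct$. This proves (3.3). No assumption on the lengths of the blocks was needed.

b) *Local observables.*

The substrate looks the same around all even sites. Let $l$ and $l'$ be even sites, in systems of sizes $L$ and $L'$, both at distance at least $D>k$ from the ends. Then (3.3) gives

$$|O(l,L,t)-O(l',L',t)|\le4\|O\|\,\Pi(D-k-1,t). \tag{3.4}$$

Apply this to the midpoints of systems of sizes $L$ and $L+4$, with $L$ a multiple of 4. By (3.2) the differences are summable, so

$$O_\infty(t)=\lim_{L\to\infty}O(L/2,L,t) \tag{3.5}$$

exists.

Now take $l=2\lfloor\xi L/2\rfloor$ with $0<\xi<1$, and fix $\theta$ with $c\theta<\min(\xi,1-\xi)$. Compare the site $l$ with a midpoint and sum the same differences. We obtain, for some $\varepsilon>0$ and all large $L$,

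$$|O(l,L,t)-O_\infty(t)|\le e^{-\varepsilon L}\qquad(0\le t\le\theta L). \tag{3.6}$$

c) *Other models.*

The argument extends to any model with the following two properties:

- the rates of the changes seen in an interval depend only on the heights within a distance $\varrho$ of it;
- each site changes with total rate at most $\Lambda$.

One takes for $J$ the interval $I$ without $\varrho$ sites at each end, and couples the changes seen in $J$. Each end of $I$ then retreats by $\varrho$ sites with rate at most $2\varrho\Lambda$. Rates that are independent of $L$ and invariant under even translations again give (3.6), with another $c$.

The RPM does not have the first property. There, the layer between two sites of equal height is peeled with rate 0, 1 or 2, according to how many of the two sites are slopes. The rate seen at one end depends on the shape at the other end, however far away it is.

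## 4 Absence of conformal invariance

a) *What conformal invariance requires.*

In the finite-size scaling limit [14], an observable of dimension $x$ satisfies

$$L^x\,O(l,L,t)\longrightarrow F(\xi,\theta),\qquad l=2\lfloor\xi L/2\rfloor,\quad t=\theta L^z. \tag{4.1}$$

The values found in [8] at $u_c$ are $x\approx-1/2$ for the height and $x=\mu\approx1.65$ for the contact points.

In a conformally invariant process $z=1$, and $F$ is a one-point function in a half-infinite strip whose end represents the initial state [15]. Its expansion in the levels $\pi v_s\Delta_n/L$ of the Hamiltonian,

$$F(\xi,\theta)=A\left(\frac{\sin\pi\xi}{\pi}\right)^{-x}+\sum_{n\ge1}a_n(\xi)\,e^{-\pi v_s\Delta_n\theta}, \tag{4.2}$$

converges for every $\theta>0$. The first term is the stationary profile fitted in [8]. For example, with the same boundary condition on all three sides,

$$F=A\pi^x\left(\sin^{-2}\pi\xi+\sinh^{-2}\pi v_s\theta\right)^{x/2}. \tag{4.3}$$

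We use only two features of (4.2):

(A) For each $\xi$, $F$ is real-analytic in $\theta>0$.

(B) As $\theta\to\infty$, $F\to A(\sin\pi\xi/\pi)^{-x}$, with $A\ne0$ and $x\neq0$.

Property (A) holds in any conformal field theory, including logarithmic ones, because correlation functions are analytic away from boundaries and coinciding points. We assume nothing about the central charge, the dimensions $\Delta_n$ or their degeneracies.

b) *Scaling functions of the RSM.*

*Let $u>0$ be arbitrary, and let $O$ be a local observable for which the limit (4.1) exists.*

*(i) If $z<1$, then $F$ does not depend on $\xi$.*

*(ii) If $z=1$ and $F$ is continuous in $\theta$, there is a constant $B$ such that*

$$F(\xi,\theta)=B\,\theta^{-x}\qquad\text{whenever } c\theta<\min(\xi,1-\xi). \tag{4.4}$$

*(iii) If $z=1$, properties (A) and (B) cannot both hold.*

For $z<1$ we have $t=o(L)$, so (3.6) applies to all $\xi$ and $\theta$. The factor $L^x$ cannot compensate $e^{-\varepsilon L}$. This proves (i).

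For $z=1$, (3.6) shows that in the region of (4.4)

$$F(\xi,\theta)=f(\theta):=\lim_{L\to\infty}L^xO_\infty(\theta L). \tag{4.5}$$

Replacing $L$ by $nL$ and $\theta$ by $\theta/n$ gives $f(\theta/n)=n^xf(\theta)$ for every positive integer $n$. So $\theta^xf(\theta)$ takes equal values at any two points of $(0,1/2c)$ whose ratio is rational. By continuity it is constant, which proves (ii).

Finally, assume (A). For each $\xi$, the two sides of (4.4) are analytic in $\theta>0$ and agree on an interval. They therefore agree for all $\theta>0$. But for $x\neq0$, the function $B\theta^{-x}$ has no finite nonzero limit as $\theta\to\infty$. This contradicts (B) and proves (iii).

The conclusion does not depend on locating $u_c$, nor on power-law normalization. Suppose that:

- $u$ varies with $L$ in a bounded range;
- the factor $L^x$ is replaced by any factor $e^{o(L)}$;
- an $L$-dependent constant is subtracted from $O$;
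- the limit is taken only along a subsequence.

Equation (3.4) still gives $F(\xi,\theta)=F(1/2,\theta)$ for small $\theta$, and (A) extends this to all $\theta$. Thus no analytic scaling function with $z=1$ can relax to a profile that depends on $\xi$. This excludes logarithmic profiles, like that of the RPM, as well.

c) *Response in the stationary state.*

One might suspect that the substrate is merely an unsuitable initial state. Let us therefore start in the stationary state and, if the site $j$ is a valley, raise it at time zero. Let $R(l,j,t)$ be the resulting change of $\langle O_l\rangle$ at time $t$. This is the response to the parameter that drives the transition, since first-order perturbation theory gives

$$\partial_uO(l,L)=\sum_j\int_0^\infty R(l,j,t)\,dt. \tag{4.6}$$

The perturbed and unperturbed paths initially agree away from $j$. With $D=\min(|l-j|,l,L-l)$, (3.3) gives

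$$|R(l,j,t)|\le4\|O\|\,\Pi(D-k-1,t). \tag{4.7}$$

Take $l/L\to\xi$, $j/L\to\xi'\ne\xi$ and $t=\theta L$, and multiply $R$ by any power of $L$. By (4.7), the limit vanishes for $c\theta<\min(|\xi-\xi'|,\xi,1-\xi)$. If it is analytic in $\theta>0$, as a conformal two-point function is, it vanishes for all $\theta$. *The RSM has no nonzero conformal response function.*

d) *The numerical estimate of $z$.*

One of the tests in [8] was the fit $K\sim t^{-0.99}$ for $t\ll L$. It was read as $K\sim t^{-1/z}$, on the grounds that $K(L)\sim1/L$ in the stationary state. For $\mu>1$, however, the stationary value is dominated by contact points near the two ends, while the decay for $t\ll L$ is a bulk effect.

Indeed, contact points occur only at even sites, so (3.4) gives

$$\lim_{L\to\infty}K(L,t)=\tfrac12\,g_\infty(t). \tag{4.8}$$

Suppose that $g(L/2,L,\theta L)=O(L^{-\mu})$ for a single $0<\theta<1/2c$, as scaling with $z=1$ requires. Then (3.6) gives $g_\infty(t)=O(t^{-\mu})$ along $t=\theta L$. Hence *the three reported values $z=1$, $\mu=1.65$ and $K\sim t^{-0.99}$ cannot all be asymptotically correct.* This conclusion does not use analyticity.

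The usual scaling relation $K\sim t^{-\mu/z}$ would turn the same data into $z\approx1.67$. The fit $h\sim t^{0.49}$ of [8] points instead to $z\approx1$, so the two measurements do not describe a common scaling regime.

## 5 The phase diagram

a) *An exact sum rule.*

Every site is raised with rate $u$ when it is a valley. Otherwise it is lowered with rate 1, unless its height is 1. Stationarity of $\langle h_i\rangle$ therefore gives

$$(1+u)\langle v_i\rangle=1-\text{Prob}\{h_i=1,\ v_i=0\}. \tag{5.1}$$

At even sites the last term vanishes. So *for all $L$ and $u$, each even interior site is a valley with stationary probability exactly $1/(1+u)$.* For $L=4$, this is the weight of the substrate in the two-state chain formed by the substrate and the pyramid.

Let $M$ count the sites with $h_i=1$ and $v_i=0$. Each cluster contains one or two of them, so $\langle M\rangle\le2LK(L)$. A path has one more peak than it has valleys. Summing (5.1), we find

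$$\tau(L)=\frac2{1+u}+\frac{u-1-2\langle M\rangle}{(1+u)L}. \tag{5.2}$$

Whenever $K(L)\to0$, it follows that $\tau(L)\to2/(1+u)$. At $u=4.685$ this equals $0.3518\ldots$, and the value measured in [8] is $0.35$.

b) *Exponential moments.*

We use the exponential transformation known from the asymmetric exclusion process [16]. Here it leads to inequalities rather than to a closed equation.

Fix $q>0$ with $q\ne1$, a site $j$, and $0\le\eta\le1$. Put

$$r=1/q,\qquad Z_i=q^{h_i},\qquad w_i=e^{-\eta|i-j|},$$

and define the following sums over interior sites:

$$S=\sum w_iZ_i,\qquad V=\sum w_iv_iZ_i,\qquad P=\sum w_ip_iZ_i. \tag{5.3}$$

Write $P=P_0+P_1+P_2$, where $P_n$ collects the peaks with exactly $n$ neighbours outside their block. These neighbours are valleys or the ends $0,L$.

The symbol $\mathcal E$ stands for any quantity bounded in modulus by $C(\eta S+w_0+w_L)$. Its constant $C$ does not depend on $L$, $j$, $\eta$ or the path. Shifting the weights $w_i$ by one site in any of these sums costs only a term $\mathcal E$.

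We need three geometric relations. Checking the three types of site gives

$$Z_{i+1}+Z_{i-1}=(q+r)Z_i-(r-q)(v_i-p_i)Z_i. \tag{5.4}$$

Multiplying by $w_i$ and summing, we get the first relation:

$$V-P=\frac{1-q}{1+q}\,S+\mathcal E. \tag{5.5}$$

A valley has at most two neighbouring peaks, each one unit higher. This gives the second:

$$P_1+2P_2\le2qV+\mathcal E. \tag{5.6}$$

A neighbour of a peak inside its block is a slope, one unit lower, and it is adjacent to no other peak. This gives the third:

$$S-V-P\ge r(2P_0+P_1)+\mathcal E. \tag{5.7}$$

Let $\mathcal L_0$ be the generator in which stripping lowers *all* sites of the block. A true stripping move is such a free move followed by a *wall correction*: the sites that have reached height $-1$ are raised back to 1. Each of these sites is a valley when it is raised. We have

$$\mathcal L_0Z_i=(r^2-1)\left[1-(1+uq^2)v_i\right]Z_i, \tag{5.8}$$

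$$\mathcal L_0P=uq^2V+(r^2-1)P_0-(u+1)P_1-(2u+1)P_2+\mathcal E. \tag{5.9}$$

To obtain (5.9), note that raising a valley creates a peak at that site and destroys the adjacent peaks. A free stripping move creates no peak. It lowers a peak counted in $P_0$ by two units, and it destroys a peak counted in $P_1$ or $P_2$.

Our Lyapunov function is

$$\Phi=S-\kappa(r^2-1)P, \tag{5.10}$$

with $\kappa>0$ to be chosen. Equations (5.8) and (5.9) give $\mathcal L_0\Phi=(r^2-1)Q+\mathcal E$, where

$$Q=S-[1+uq^2(1+\kappa)]V-\kappa(r^2-1)P_0+\kappa(u+1)P_1+\kappa(2u+1)P_2. \tag{5.11}$$

c) *The bound phase.*

*For $u<u_-=(3+\sqrt{33})/4\approx2.186$, there are $q>1$ and $C$ such that*

$$\langle q^{h_j}\rangle\le C \tag{5.12}$$

*for all $j$ and $L$, both in the stationary state and at all times starting from the substrate. Moreover, $K(L)$ is bounded away from zero.*

Define

$$b_0=3-u-u\kappa,\qquad b_1=2-u+\kappa,\qquad b_2=1-u+(u+1)\kappa.$$

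The inequality $u<u_-$ is equivalent to $(u-1)/(u+1)<(3-u)/u$. So we can choose $\kappa>0$ with $b_0>0$ and $b_2>0$. Then $b_1=(b_0+b_2+\kappa)/2$ is positive too. Put $\delta=\frac14\min(1,b_0,b_1,b_2)$.

For $q$ slightly above 1, (5.5) and (5.7) become

$$V=P+O(q-1)S+\mathcal E,\qquad S\ge4P_0+3P_1+2P_2-O(q-1)S+\mathcal E.$$

Use the first relation to eliminate $V$ from (5.11), and apply the second to the part $(1-\delta)S$ of the first term. We obtain

$$Q\ge[\delta-O(q-1)]S+(b_0-4\delta)P_0+(b_1-3\delta)P_1+(b_2-2\delta)P_2+\mathcal E. \tag{5.13}$$

Fix $q$ so close to 1 that $Q\ge\delta S/2+\mathcal E$. Here $r^2-1<0$ and $S\le\Phi\le(1+\kappa)S$. Choose $\eta$ small enough to absorb the term $\eta S$ in $\mathcal E$. A wall correction at site $i$ changes $\Phi$ by at most $Cw_i$. Hence, for some $\varepsilon>0$,

$$\mathcal L\Phi\le-\varepsilon\Phi+C\Big(w_0+w_L+\sum_{i:\,h_i=1,\ v_i=0}w_i\Big). \tag{5.14}$$

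For $\eta>0$, the last bracket is bounded uniformly in $L$, and so is the value of $\Phi$ on the substrate. Since $Z_j\le\Phi$, Gronwall's inequality gives (5.12).

For $\eta=0$ we have $\Phi\ge L-1$. The stationary average of (5.14) then gives $\varepsilon(L-1)\le C(2+\langle M\rangle)$. Together with $\langle M\rangle\le2LK(L)$ and $K(L)\ge1/L$, this bounds $K(L)$ from below.

d) *The linear growth phase.*

*For $u>u_+=3+2\sqrt3\approx6.464$, let $q=(u+1)/(2u)$. There are $C,\varepsilon,\eta>0$ such that, for every $L$, $j$, $t$ and every initial path,*

$$\langle q^{h_j}\rangle_t\le C\left(e^{-\varepsilon t}+e^{-\eta\min(j,L-j)}\right). \tag{5.15}$$

Now $1/2<q<1$. Put $\rho=(1+q)/(1-q)$ and

$$\alpha=uq^2(1+\kappa)-\frac{2q}{1-q},\qquad \beta=1-uq+\kappa(2u+1-uq).$$

At $\kappa=(u-1)/(3u+1)$ one finds

$$\beta=0,\qquad \alpha=\frac{2uq\,(u^2-6u-3)}{(3u+1)(u-1)}>0.$$

Take $\kappa$ slightly smaller, so that $\alpha>0$, $\beta<0$ and $0<\kappa<1/3$. Then $\kappa(r^2-1)<1$, and $\Phi$ lies between $S$ and a positive multiple of $S$.

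Eliminating $S$ from (5.11) by means of (5.5) gives

$$Q=-\alpha V-\rho P-\kappa(r^2-1)P_0+\kappa(u+1)P_1+\kappa(2u+1)P_2+\mathcal E.$$

Choose $0<\delta<\alpha$ with $\beta+\delta r<0$, and apply (5.6) to $(\alpha-\delta)V$. Dropping the negative term in $P_0$, and using $\beta=-\alpha r-\rho+\kappa(2u+1)$, we get

$$Q\le-\delta V+\tfrac12(\beta+\delta r+\kappa-\rho)P_1+(\beta+\delta r)P_2+\mathcal E. \tag{5.16}$$

The coefficients of $P_1$ and $P_2$ are negative, and (5.5) gives $V\ge S/\rho+\mathcal E$. Therefore $Q\le-\delta S/\rho+\mathcal E$.

It remains to treat the wall correction. Raising a valley $i$ creates one peak and destroys at most two. It changes $\Phi$ by at most

$$(r^2-1)\,q\,w_iZ_i\left[2\kappa e^\eta-q(1+\kappa)\right].$$

This is negative for small $\eta$, because $2\kappa/(1+\kappa)<1/2<q$. So for small $\eta>0$,

$$\mathcal L\Phi\le\mathcal L_0\Phi\le-\varepsilon\Phi+C(w_0+w_L). \tag{5.17}$$

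Since all $Z_i\le1$, the initial value of $\Phi$ is bounded uniformly in $L$. Gronwall's inequality proves (5.15).

We draw three consequences.

*The heights grow linearly.* Jensen's inequality gives the lower bound below, and the adsorption rate gives the upper one. For some $a>0$,

$$a\min(t,l,L-l)-C\le h(l,L,t)\le\min(1+2ut,\ l,\ L-l). \tag{5.18}$$

Reaching the stationary height from the substrate therefore takes a time at least proportional to $L$.

*The clusters disappear exponentially.* We have $g(j,L,t)\le\langle q^{h_j}\rangle_t$. Summing over $j$,

$$K(L,t)\le C\left(e^{-\varepsilon t}+1/L\right). \tag{5.19}$$

The power laws $K\sim t^{-1/z}$, from which [8] obtained $z=0.5$, $0.43$ and $0.35$ at $u=7$, $8$ and $10$, can only be transients.

*The profile stays below the pyramid.* Let $H_L(u)=2h(L/2,L)/L$, which equals 1 for the pyramid. A valley at $i$ is preceded by a down step, so $\langle h_i-h_{i-1}\rangle\le1-2\langle v_i\rangle$. Summing with the help of (5.1) gives $H_L\le(u-1)/(u+1)+8K(L)/(1+u)$. By (5.19),

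$$\limsup_{L\to\infty}H_L(u)\le1-\frac2{u+1}\qquad(u>u_+). \tag{5.20}$$

This bound has the right order for large $u$. To see this, take $q=e^{-1/2}$, and let $\zeta_i$ be the stationary average of $Z_i$. The wall correction decreases $Z_i$, so (5.8) gives $\zeta_i\ge(1+uq^2)\langle v_iZ_i\rangle$. Inserting this in (5.4) and dropping the peak term, we find

$$\zeta_{i+1}+\zeta_{i-1}\ge2\zeta_i\cosh\sigma,\qquad 2\cosh\sigma=q+r-\frac{r-q}{1+uq^2}.$$

For large $u$ one has $\sigma=\frac12-e/u+O(u^{-2})>0$. Since $\zeta_0=\zeta_L=1$, the maximum principle gives $\zeta_i\le e^{-\sigma i}+e^{-\sigma(L-i)}$. By Jensen's inequality,

$$\liminf_{L\to\infty}H_L(u)\ge2\sigma=1-\frac{2e}{u}+O(u^{-2}). \tag{5.21}$$

## 6 Conclusions

The RSM has a bound phase and a linear growth phase, as observed in [8]. The change from one to the other takes place between $2.186$ and $6.465$, in agreement with the numerical value $4.685$. The measured density of peaks and valleys follows from the sum rule (5.2).

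The conformal invariance proposed in [8] does not hold. For every $u$, the light cone (3.3) excludes conformal scaling functions, both for relaxation from the substrate and for the stationary response. It also excludes relaxation to a non-flat profile with $z<1$.

The same obstruction applies to the whole class of models in Section 3c. Nonlocal moves are thus not sufficient for conformal invariance: the rates seen in one place must themselves depend on distant parts of the interface, or be unbounded. The RPM has such a dependence and the RSM does not.

Several questions remain open. We have not proved that there is a single transition point, and we have not determined $z$ there. Our results do not exclude that the stationary profile or some low eigenvalues, taken alone, resemble those of a conformal theory. They show that such data cannot combine into the convergent expansion (4.2).

We conjecture that the transition is that of a Kardar–Parisi–Zhang interface with negative nonlinearity above a wall. That class has $z=3/2$, heights of order $L^{1/2}$, and a contact density decaying as $t^{-1.184(10)}$ [17], which corresponds to $\mu\approx1.78$. The static exponents $0.5$ and $1.65$ measured in [8] are close to these values.

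## Appendix: The gap for small $u$

*For $u<7-4\sqrt3\approx0.072$ and every $L$, all nonzero eigenvalues $E$ of the Hamiltonian satisfy*

$$\text{Re}\,E\ge\gamma=1+u-4\sqrt u>0. \tag{A.1}$$

We use path coupling [18]. Let $q=u^{-1/2}$ and $r=1/q<1/2$. A *tile* is the square added when a valley is raised. Give a tile whose top is at height $y$ the weight $q^y$. Let $d(h,h')$ be the total weight of the tiles lying between $h$ and $h'$. Two paths can be joined through their pointwise minimum by single-tile steps of total weight $d$, so it suffices to consider paths that differ by one tile.

Let $h'$ be obtained by raising the valley $i$ of $h$, and measure distances in units of $d(h,h')$. Call a side of $i$ *short* if the neighbour on that side is a peak of $h$, and *long* otherwise. Valleys and blocks common to both paths get common clocks and do not change $d$. The other moves contribute to the drift of $d$ as follows.

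1) Raising $i$ in $h$ merges the paths and contributes $-u$.

2) On a long side, the neighbour of $i$ is a valley of $h'$ only. Raising it contributes $uq$. The two blocks on that side differ by this one site, and stripping them together contributes at most $r$.

3) If both sides are long, strip the block $\{i\}$ of $h'$ alone. If exactly one side is short, strip the block of $h'$ containing $i$ together with the block of $h$ on that side. In both cases the paths merge, which contributes $-1$.

4) If both sides are short, one block of $h'$ covers two blocks of $h$. Strip it together with the left one, and strip the right one separately. The right block descends from $i+1$, so its layer weighs at most $r/(1-r)$. The two moves contribute at most $-1+2r/(1-r)\le-1+4r$.

In every case the total drift is at most $-1-u+4\sqrt u=-\gamma$. Hence, for small $s>0$, the stochastic matrix $1+s\mathcal L$ multiplies Lipschitz constants with respect to $d$ by at most $1-s\gamma$. An eigenfunction with $E\ne0$ is not constant, so $|1-sE|\le1-s\gamma$. Letting $s\to0$ gives (A.1).
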